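\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finite range decomposition of Green forms\\ by a quadratic recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bauerschmidt's theorem that Green forms are integrals of positive semi-definite forms of finite range, with scaling bounds on their norms and kernels. The main difficulty is the discrete case, where existing proofs use Poisson summation and the partial fraction expansion of $\sin^{-2}$. We replace these by a telescoping sum, whose estimates all follow from the fact that $y\mapsto 4y(1-y)$ maps the unit interval to itself. The kernels are obtained from one uniformly convergent series.
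\end{abstract}

\section{Introduction and main result}

\subsection{The lattice Green function}

The idea is easiest to see for the discrete Laplacian on $\Z^d$. The operator $-\Delta/4d$ has spectrum $[0,1]$, and a polynomial of degree $n$ in this operator has range $n$. To decompose its inverse into positive pieces of finite range, it is therefore enough to write $1/z$ as a sum of polynomials that are non-negative on $[0,1]$.

The geometric series $\sum_n(1-z)^n$ does this, but with the wrong scaling. Its terms of degree about $2^j$ contribute a kernel of size $2^{-j(d-2)/2}$, whereas the decay of the Green function suggests $2^{-j(d-2)}$. A better starting point is the identity
\begin{equation}\label{eq:onestep}
  \frac1z=1+4(1-z)^2\,\frac{1}{4z(1-z)} .
\end{equation}
Since $4z(1-z)$ lies in $[0,1]$ again, \eqref{eq:onestep} can be applied to its own last factor. Repeating this gives
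\begin{equation}\label{eq:squares}
  \frac1z=\sum_{j\ge0}4^jF_j(z)^2,
  \qquad\text{where}\quad F_0=1,\quad F_{j+1}=F_j-4^jzF_j^2 .
\end{equation}
We shall see that $F_j$ has degree $2^j-1$ and that $0\le F_j\le 2(1+4^jz)^{-1}$. This is the right scaling, and \eqref{eq:squares} already gives kernels of size $2^{-j(d-2)}$ when $d\le3$.

Higher dimensions require faster decay in $4^jz$. The series \eqref{eq:squares} telescopes along the sequence $F_j/z$, and we simply use $F_0F_1\cdots F_j/z$ instead. The product has at most twice the degree of $F_j$, yet it decays faster than every power of $4^jz$. The result is
\begin{equation}\label{eq:identity}
  \frac1z=\sum_{j\ge0}w_j(z),
  \qquad w_j=F_0F_1\cdots F_j\sum_{i=0}^j4^iF_i^2 .
\end{equation}
Our proof rests on this identity, which is established in Lemma~\ref{lem:poly}.

\subsection{Finite range decompositions of quadratic forms}

A finite range decomposition of a covariance splits the corresponding Gaussian field into independent fields, each uncorrelated beyond a given distance. Brydges, Guadagni, and Mitter \cite{BGM} constructed one for the lattice Green function by averaging Poisson kernels. Their approach was developed further in \cite{BT,AKM,Runa}.

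Bauerschmidt \cite{B} proved the general result, Theorem~\ref{thm:main} below, by decomposing the function $1/\lambda$ and applying the spectral theorem. In the continuous case his decomposition follows from scaling. In the discrete case he periodizes the continuous decomposition and substitutes $\arccos(1-\lambda/2)$. Poisson summation then shows that the pieces are polynomials, the partial fraction expansion of $\sin^{-2}$ shows that they integrate to $1/\lambda$, and a separate estimate gives their decay. The simplest account known to us, \cite[Section~3.3]{BBS}, follows the same route. The refinements of Buchholz \cite{Buchholz} and Schweiger \cite{Schweiger} also build on this construction.

We keep from \cite{B} the reduction to a scalar problem and the few lines that solve it in the continuous case. The other two parts of the proof are replaced. In the discrete case, \eqref{eq:identity} gives the sum, the positivity, the degree, and the decay, without Fourier analysis. For the kernels, a series of inner products takes the place of the argument in \cite{B} with resolvent powers and weak-$*$ continuity on spaces of measures.

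Several ingredients have appeared before. The identity \eqref{eq:onestep} is a scalar form of the one behind the linear solver of Peng and Spielman \cite[Section~3]{PS}. After rescaling, the recursion for $F_j$ is an accelerated Newton iteration for $1/z$ of the kind studied by Pan and Schreiber \cite{PanS}. Its solution is a normalized Fej\'er kernel, $F_j(\sin^2\xi)=\sin^2(2^j\xi)/(4^j\sin^2\xi)$, although we do not need this formula. Telescoping along products of averaging operators is the scheme of \cite{BGM,BT,AKM}, and in our proof the $F_j$ play the role of those operators. Factoring a spectral multiplier through the heat semigroup is a standard device; see for example \cite{DOS}. We have not found \eqref{eq:identity}, or its use for this problem, in the literature.

\subsection{Main result}

The setting is that of \cite{B}. Let $X$ be a locally compact complete separable metric space with a Radon measure $\mu$ of full support. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2=L^2(X,\mu)$. Let $L\ge0$ be the self-adjoint generator of a closed, densely defined, non-negative symmetric form on $L^2$, and let $\nu_f$ be the spectral measure of $L$ at $f$. The \emph{Green form} is given by polarization from
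\begin{equation}
  \Phi(f,f)=\int_{[0,\infty)}\lambda^{-1}\,d\nu_f(\lambda),
\end{equation}
on the space $D(\Phi)$ of those $f$ for which the integral is finite. In particular, $\nu_f(\{0\})=0$ for $f\in D(\Phi)$.

Ranges are measured in a pseudometric $\dist:X\times X\to[0,\infty]$, which need not be the metric of $X$. Put $N_r(U)=\{x:\dist(x,U)\le r\}$, and let $\theta:(0,\infty)\to(0,\infty)$ be increasing. We assume one of two conditions. The \emph{continuous case} is that, for some $\gamma>0$,
\begin{equation}\label{eq:P}\tag{$P_{\gamma,\theta}$}
  \supp\bigl(\cos(tL^{\gamma/2})u\bigr)\subseteq N_{\theta(t)}(\supp u)
  \qquad(u\in C_c(X),\ t>0).
\end{equation}
The \emph{discrete case} is that, for some $B>0$,
\begin{equation}\label{eq:Pstar}\tag{$P^*_{\theta,B}$}
  L\le B,\qquad \supp(L^nu)\subseteq N_{\theta(n)}(\supp u)
  \qquad(u\in C_c(X),\ n\ge1).
\end{equation}
In the discrete case we set $\gamma=1$.

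A function $k$ is a kernel of a form $S$ if $S(f,g)=\iint k(x,y)f(x)g(y)\,d\mu(x)\,d\mu(y)$ for $f,g\in C_c(X)$, and likewise for operators. For the pointwise estimate we assume that each $e^{-sL}$ has a continuous kernel $p_s$ and that
\begin{equation}\label{eq:H}\tag{$H_{\alpha,\omega}$}
  p_s(x,x)\le\omega(x)s^{-\alpha/2}\qquad(x\in X,\ s>0)
\end{equation}
for some $\alpha>0$ and some bounded function $\omega\ge0$.

\begin{theorem}[{\cite[Theorem~1.2]{B}}]\label{thm:main}
Assume \eqref{eq:P} or \eqref{eq:Pstar}. There are bounded symmetric positive semi-definite forms $\Phi_t$ on $L^2$, $t>0$, such that
\begin{gather}
  \Phi(f,g)=\int_0^\infty\Phi_t(f,g)\,\frac{dt}{t}
  \qquad(f,g\in D(\Phi)),\label{eq:decomp}\\
  \Phi_t(f,g)=0\quad\text{if }\dist(\supp f,\supp g)>\theta(t)
  \qquad(f\in L^2,\ g\in C_c(X)),\label{eq:range}\\
  |\Phi_t(f,g)|\le C_{\gamma,B}\,t^{2/\gamma}\|f\|\,\|g\|
  \qquad(f,g\in L^2).\label{eq:norm}
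\end{gather}
If \eqref{eq:H} also holds, then $\Phi_t$ has a continuous kernel $\phi_t$, and
\begin{equation}\label{eq:kernel}
  |\phi_t(x,y)|\le C_{\alpha,\gamma,B}\sqrt{\omega(x)\omega(y)}\;t^{-(\alpha-2)/\gamma}.
\end{equation}
In the discrete case, \eqref{eq:norm} and the assertion about $\phi_t$ are for $t\ge1$. For $t<1$ one has $\Phi_t(f,g)=Ct\,(f,g)$ with $C=1/(2B)$, so that $\phi_t(x,y)=Ct\,\mathbf 1_{x=y}$ when $\mu$ is counting measure.
\end{theorem}

As in \cite{B}, the forms $\Phi_t$ that we construct depend smoothly on $t$ and do not depend on $\alpha$ or $\omega$.

\begin{remark}[Test functions]
The class of functions in \eqref{eq:range} is the one for which \cite{B} proves the finite range property. It extends to all $g\in L^2$ whenever the balls $\{y:\dist(x,y)<\varepsilon\}$ are open in $X$, as they are in all the examples of \cite{B}. Indeed, suppose that $\dist(\supp f,\supp g)>\theta(t)+\varepsilon$. Then $g$ is an $L^2$ limit of continuous functions with compact support in the open set $\{y:\dist(y,\supp g)<\varepsilon\}$, and \eqref{eq:range} applies to each of them.

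This extension does need some relation between $\dist$ and the topology. For $L=-\Delta$ on $\R^3$, take disjoint, compact, nowhere dense sets $K_1,K_2$ of positive measure, and partition $\R^3$ into dense sets $A_1\supset K_1$ and $A_2\supset K_2$. Let $\dist$ be $0$ within each part and $\infty$ between them. Then \eqref{eq:P} holds trivially, but $\Phi(\mathbf 1_{K_1},\mathbf 1_{K_2})>0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Spectral decomposition}

Say that a bounded operator $A$ has \emph{range $r$} if $(f,Ag)=0$ for all $f\in L^2$ and $g\in C_c(X)$ with $\dist(\supp f,\supp g)>r$. We first deduce the theorem from the following lemma, which is the counterpart of \cite[Lemma~2.1]{B}. It is proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:V}
Assume \eqref{eq:P} or \eqref{eq:Pstar}. There is a continuous function $V_t(\lambda)\ge0$ of $(t,\lambda)\in(0,\infty)\times\spec(L)$, smooth in $t$, such that $V_t(L)$ has range $\theta(t)$ and
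\begin{gather}
  \int_0^\infty V_t(\lambda)\,\frac{dt}{t}=\frac1\lambda\qquad(\lambda\ne0),\label{eq:Vsum}\\
  V_t(\lambda)\le C_{l,\gamma,B}\,t^{2/\gamma}(1+t^{2/\gamma}\lambda)^{-l}
  \qquad(l=0,1,2,\dots).\label{eq:Vdecay}
\end{gather}
In the discrete case, \eqref{eq:Vdecay} is for $t\ge1$, and $V_t=t/(2B)$ for $t<1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\Phi_t(f,g)=(f,V_t(L)g)$. This form is positive semi-definite and satisfies \eqref{eq:range}. Integrating \eqref{eq:Vsum} against $\nu_f$ gives \eqref{eq:decomp} for $f=g$ by Tonelli's theorem, and then for all $f,g$ by polarization. The bound \eqref{eq:norm} is the case $l=0$ of \eqref{eq:Vdecay}, and the formula for $t<1$ is immediate.

Now assume \eqref{eq:H}, and write $p_s^x=p_s(x,\cdot)$. The semigroup property reads
\begin{equation}\label{eq:semigroup}
  (p_s^x,p_s^y)=p_{2s}(x,y)
\end{equation}
(see Remark~\ref{rem:semigroup}). Hence $x\mapsto p_s^x$ is continuous into $L^2$, and $\|p_s^x\|^2\le\omega(x)(2s)^{-\alpha/2}$. Also $e^{-sL}f=\int f(x)p_s^x\,d\mu(x)$ for $f\in C_c(X)$. So, for every bounded operator $A$, the operator $e^{-sL}Ae^{-sL}$ has the continuous kernel $(p_s^x,Ap_s^y)$.

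Put $\tau=t^{2/\gamma}$ and fix an integer $l>1+\alpha/2$. We cut the spectrum into intervals of length $1/\tau$ and write
\[
  V_t(L)=\sum_{n\ge1}e^{-\tau L/n}A_ne^{-\tau L/n},
  \qquad
  A_n=\bigl(V_t(\lambda)\,e^{2\tau\lambda/n}\,\mathbf 1_{n-1\le\tau\lambda<n}\bigr)\big|_{\lambda=L}.
\]
By \eqref{eq:Vdecay}, $\|A_n\|\le C\tau n^{-l}$, so the series converges in operator norm. The kernel of its $n$th term is continuous and satisfies
\[
  \bigl|(p^x_{\tau/n},A_np^y_{\tau/n})\bigr|
  \le C\sqrt{\omega(x)\omega(y)}\;\tau^{1-\alpha/2}\,n^{\alpha/2-l}.
\]
Since $\omega$ is bounded and $\sum_n n^{\alpha/2-l}<\infty$, the series of kernels converges uniformly. Its sum is a continuous kernel of $\Phi_t$ and satisfies \eqref{eq:kernel}.
\end{proof}

\begin{remark}\label{rem:semigroup}
For completeness, here is why \eqref{eq:semigroup} holds at every pair of points. Choose probability densities $u_k^x\in C_c(X)$ whose supports shrink to $x$. By continuity of $p_{2s}$, we have $(e^{-sL}u_k^x,e^{-sL}u_m^y)\to p_{2s}(x,y)$ as $k,m\to\infty$. Taking $y=x$ shows that $e^{-sL}u_k^x$ is Cauchy in $L^2$, and pairing with $C_c(X)$ identifies its limit as $p_s^x$.
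\end{remark}

\subsection{Proof of Lemma~\ref{lem:V}}\label{sec:proof}

We begin with the continuous case, where the argument is that of \cite{B}.

\begin{proof}[Proof of Lemma~\ref{lem:V} under \eqref{eq:P}]
Take a real, even, non-zero $\rho\in C_c^\infty(-\frac12,\frac12)$. Its Fourier transform is a real even Schwartz function, so
\[
  \varphi(r)=\Bigl(\int\rho(s)e^{isr}\,ds\Bigr)^2=\int_{-1}^1(\rho*\rho)(s)\cos(sr)\,ds
\]
is non-negative and decays faster than every power. Multiply $\rho$ by a constant so that $\int_0^\infty r^{2/\gamma}\varphi(r)\,dr/r=1$, and set
\[
  V_t(\lambda)=t^{2/\gamma}\varphi(t\lambda^{\gamma/2}).
\]
The substitution $r=t\lambda^{\gamma/2}$ gives \eqref{eq:Vsum}, and the decay of $\varphi$ gives \eqref{eq:Vdecay}. By Fubini's theorem,
\[
  (f,V_t(L)g)=t^{2/\gamma}\int_{-1}^1(\rho*\rho)(s)\,\bigl(f,\cos(stL^{\gamma/2})g\bigr)\,ds .
\]
Each cosine here has range $\theta(t)$ by \eqref{eq:P}, and therefore so does $V_t(L)$.
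\end{proof}

For the discrete case we use the polynomials from the introduction.

\begin{lemma}\label{lem:poly}
Define polynomials in $z$ by
\[
  F_0=1,\qquad F_{j+1}=F_j-4^jzF_j^2,\qquad w_j=F_0F_1\cdots F_j\sum_{i=0}^j4^iF_i^2 .
\]
Then $w_0=1$ and $\deg w_j<2^{j+2}$. For $0\le z\le1$ and all integers $l\ge0$,
\begin{equation}\label{eq:wdecay}
  0\le w_j(z)\le 2^{l^2+1}\,4^j(1+4^jz)^{-l},
\end{equation}
and $\sum_{j\ge0}w_j(z)=1/z$ for $0<z\le1$.
\end{lemma}

\begin{proof}
By induction $\deg F_j=2^j-1$. Thus the product and the sum in $w_j$ both have degree less than $2^{j+1}$.

Fix $z\in[0,1]$ and put $y_j=4^jzF_j$. The recursion says that
\[
  F_{j+1}=(1-y_j)F_j,\qquad y_{j+1}=4y_j(1-y_j).
\]
Since $y_0=z$ and $F_0=1$, all $y_j$ and $F_j$ lie in $[0,1]$. Hence
\[
  (1+4^jz)F_j=F_j+y_j\le2 .
\]
The bound $(1+4^jz)F_j\le2$ remains true for $j<0$ if we set $F_j=1$ there. It follows that $(1+4^jz)F_{j-k}\le2\cdot4^k$ for all $k\ge0$. Keeping only $l$ factors of $R_j=F_0F_1\cdots F_j$, we get
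\begin{equation}\label{eq:R}
  0\le R_j\le\prod_{k=0}^{l-1}F_{j-k}\le2^{l^2}(1+4^jz)^{-l}.
\end{equation}
Together with $0\le\sum_{i=0}^j4^iF_i^2\le2\cdot4^j$, this proves \eqref{eq:wdecay}.

Finally, summing the recursion gives $z\sum_{i=0}^j4^iF_i^2=1-F_{j+1}$, so that
\[
  zw_j=R_j-R_{j+1}.
\]
Here $R_0=1$, and $R_j\to0$ for $z>0$ by \eqref{eq:R}. Therefore $z\sum_jw_j=1$.
\end{proof}

It remains only to spread the $j$th term over the scales $t\approx2^j$.

\begin{proof}[Proof of Lemma~\ref{lem:V} under \eqref{eq:Pstar}]
Fix smooth functions $\eta_0,\eta\ge0$ on $(0,\infty)$, each of integral $1$ with respect to $dt/t$. Choose them so that $\eta_0(t)=t/2$ for $t\le1$, $\eta_0(t)=0$ for $t\ge8$, and $\eta$ vanishes outside $(4,8)$. Put $\eta_j(t)=\eta(2^{-j}t)$ for $j\ge1$, and set
\begin{equation}\label{eq:Vdiscrete}
  V_t(\lambda)=\frac1B\sum_{j\ge0}\eta_j(t)\,w_j(\lambda/B)\qquad(0\le\lambda\le B).
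\end{equation}
Lemma~\ref{lem:poly} gives $V_t\ge0$ and \eqref{eq:Vsum}. For $t<1$ we have $V_t=t/(2B)$.

For $t\ge1$, at most one $\eta_j(t)$ is non-zero, and its index satisfies $2^j\le t\le2^{j+3}$ and $\deg w_j\le t$. Then $4^j\le t^2$ and $1+t^2\lambda\le(1+64B)(1+4^j\lambda/B)$, so \eqref{eq:wdecay} implies \eqref{eq:Vdecay}. For every $t>0$, $V_t$ is a polynomial of degree at most $t$, so $V_t(L)$ has range $\theta(t)$ by \eqref{eq:Pstar}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extensions}

The applications in \cite{B} to operators with constant coefficients also use bounds on the $\lambda$-derivatives of the decomposition \cite[Remark~2.2]{B}. These are not part of Theorem~\ref{thm:main}, but in the discrete case they follow directly from the degree and decay bounds above.

\begin{proposition}
For $t\ge1$, $0\le\lambda\le B$, and integers $l,m\ge0$, the polynomials \eqref{eq:Vdiscrete} satisfy
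\[
  |\partial_\lambda^mV_t(\lambda)|\le C_{l,m,B}\,t^{2+2m}(1+t^2\lambda)^{-l}.
\]
\end{proposition}

\begin{proof}
Markov's inequality \cite[Section~5.1]{BE} states that $\max_{[0,1]}|Q'|\le2n^2\max_{[0,1]}|Q|$ for every polynomial $Q$ of degree at most $n$. The polynomial $Q(z)=(1+4^jz)^lw_j(z)$ has degree at most $(4+l)2^j$, and $|Q|\le C_l4^j$ on $[0,1]$ by \eqref{eq:wdecay}. Hence $|Q^{(k)}|\le C_{l,k}4^{j(k+1)}$ on $[0,1]$. The product rule, applied to $w_j=(1+4^jz)^{-l}Q$, gives
\[
  |w_j^{(m)}(z)|\le C_{l,m}\,4^{j(m+1)}(1+4^jz)^{-l}.
\]
The claim follows because $2^j\le t\le2^{j+3}$ whenever $t\ge1$ and $\eta_j(t)\ne0$.
\end{proof}

The polynomials \eqref{eq:Vdiscrete} differ from those of \cite{B} and are tied to dyadic scales. We make no claim that they satisfy the separate comparison with the continuous decomposition in \cite[Proposition~3.1]{B}.

\end{document}
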